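\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\tauQ}{\tau_{\rm Q}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Second scaling law of a quantum phase transition in spinor condensates:\\
post-selection of spin domains as inertial fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin domains left by a slow ramp of an antiferromagnetic spin-1 condensate into its phase separated state. In simulations their number falls with the quench time as $\tauQ^{-2/3}$, faster than the number of Kibble-\.Zurek seeds, but the selection of the survivors has only been estimated. For weak magnetization we reduce the field equations to a chain of rigid slabs joined by bubbles with an explicit tension. For this chain, with closed bubbles removed and a very weak noise, we prove that the number of domains scales as $(M\tauQ/N)^{-2/3}$ up to logarithms, for random or regular seeds of any high density. The exponent is inertial and does not involve the critical exponents. We also find in closed form the largest density at which a periodic array of bubbles survives.
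\end{abstract}

\maketitle

A system driven through a phase transition at a finite rate orders independently in distant regions and is left with defects. The Kibble-\.Zurek mechanism (KZM) expresses their density through the quench time $\tauQ$ and the critical exponents $\nu$ and $z$~\cite{KZ}. It extends to quantum phase transitions~\cite{Reviews}, for which multicomponent Bose-Einstein condensates are a natural testing ground~\cite{Condensates}.

The defects born at the transition need not be the ones that remain. In simulations of an antiferromagnetic spin-1 condensate, \'Swis\l{}ocki, Witkowska, Dziarmaga, and Matuszewski~\cite{Double} found $N_{\rm f}\sim\tauQ^{-1/3}$ seeds, as the KZM predicts, but only $N_{\rm d}\sim\tauQ^{-2/3}$ final domains. They attributed the loss to a post-selection enforced by the conserved magnetization. To estimate $N_{\rm d}$, they divided the length available to the new phase at the KZM time by the minimal width of a domain. Later work refined this estimate~\cite{Modified}, extended it to traps~\cite{Trap}, and studied coarsening after sudden quenches~\cite{Coarsening}. The estimate contains no equation of motion for the competing seeds. It assumes both the time at which the competition ends and that the survivors use up the available length.

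In this Letter, we derive such an equation for weak magnetization $\mu=M/N$, and we determine its outcome. On a ring of length $L$, with the ramp $B=B_0t/\tauQ$ defined below, we obtain
\begin{gather}
c\,\lambda^{-3}\le N_{\rm d}\,\ell_*/L\le C\,\lambda^{5},\label{main}\\
\ell_*=\left[\frac{\hbar}{4m}\sqrt{\Big(1+\frac{c_2}{c_0}\Big)\frac{c_2\bar n}{m}}\,\right]^{1/3}(\mu\tauQ)^{2/3}.\label{ell}
\end{gather}
Here $m$ is the atomic mass, $\bar n=N/L$, and $c_0,c_2$ are the interaction coefficients. The noise level is $e^{-\lambda}$, and $c,C$ denote positive numerical constants that may change from line to line. If the noise is any sufficiently small power of $1/\tauQ$, then $\lambda\sim\ln\tauQ$, and Eq.~(\ref{main}) fixes the second exponent at $2/3$.

The reduction to the chain is a leading-order asymptotic expansion, completed by three modelling assumptions stated below. Within the chain, Eq.~(\ref{main}) is a theorem about the full nonlinear evolution.

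We work with the Gross-Pitaevskii description of the three components $\psi_+,\psi_0,\psi_-$. In units where $\hbar=m=c_2\bar n=1$, and with densities measured in $\bar n$, the energy is
\begin{equation}
H=\int dx\Big[\frac{|\partial_x\psi|^2}{2}+\frac{c_0n^2}{2c_2}+\frac{{\bf F}^2}{2}+\frac{p^2}{2}(n_++n_-)\Big].\nonumber
\end{equation}
Here $n$ is the total density and ${\bf F}$ the spin density. We put $p=\sqrt2B/B_0$, where $B_0$ is the field at which the quadratic Zeeman shift equals $c_2\bar n$.

Below the field $B_1$, at which $p=\mu$, the ground state is the uniform $2C$ phase with $\psi_0=0$. Above it, a fraction $x_0=1-\mu/p$ of the ring belongs to the $\rho_0$ phase with $\psi_\pm=0$~\cite{Phases}. The uniform state stays metastable up to $p^2/2=1-\sqrt{1-\mu^2}$~\cite{Modified}, where $x_0\approx\mu^2/8$.

For $\mu\ll1$ the spinor is nearly polar and can be described by a director~\cite{Zhou}. In the Cartesian basis we write $\psi=\sqrt n\,e^{i\chi}({\bf d}\cos\beta+i{\bf e}\sin\beta)$, with orthogonal unit vectors ${\bf d}$ and ${\bf e}$, so that $|{\bf F}|=n\sin2\beta$. Let $\theta,\phi$ be the polar angles of ${\bf d}$, and let $u=\sin^2\theta$. Thus $u=1$ in the $2C$ phase and $u=0$ in the $\rho_0$ phase.

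We count $\beta\sim p\sim\mu$ and $n-1\sim\partial_x\sim\mu^2$. Apart from a uniform precession of $\phi$, we count $\partial_t\sim\mu^3$. The derivatives of $n,\chi,\beta$ and the spin component conjugate to $\theta$ then enter at order $\mu^6$. Through order $\mu^4$ the Lagrangian density is
\begin{align}
{\cal L}={}&F_z\partial_t\phi-\frac{(\partial_x\theta)^2+u(\partial_x\phi)^2}{2}-\frac{c_0(n-1)^2}{2c_2}\nonumber\\
&-\frac{F_z^2}{2u}-\frac{p^2}{2}\Big[nu+\frac{(1-u)F_z^2}{4u}\Big].\nonumber
\end{align}

The terms of order $\mu^2$ combine into $-pF_z-(F_z-pu)^2/2u$. A rotating frame removes the first, and the second enforces $F_z=pu$ up to order $\mu^3$. We eliminate $n$ and absorb the terms linear in $u$ into the rotating frame. This leaves
\begin{gather}
{\cal L}=pu\,\partial_t\phi-\tfrac12u(\partial_x\phi)^2-{\cal U},\label{slow}\\
{\cal U}=\frac{(\partial_x\theta)^2+\kappa^2u(1-u)}{2},\quad \kappa=\frac{p^2}{2}\sqrt{1+\frac{c_2}{c_0}}.\nonumber
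\end{gather}
The neglected correction to $F_z/p$ is of order $\mu^2$, so we need $x_0\gg\mu^2$. With the velocity $v=-\partial_x\phi/p$ and the tension $\Theta=-\delta(\int{\cal U}\,dx)/\delta u$, the equations of motion read
\begin{equation}
\partial_t(pu)+\partial_x(puv)=0,\quad (\partial_t+v\partial_x)(pv)=\frac{\partial_x\Theta}{p}.\label{hydro}
\end{equation}

A bubble of the $\rho_0$ phase at rest has uniform $\Theta$, which gives $(\partial_x\theta)^2=(\kappa^2\sin^2\theta-2\Theta)\cos^2\theta$. The localized solutions are
\begin{equation}
\cot\theta=\frac{\sinh\alpha}{\cosh(\kappa x\tanh\alpha)},\qquad \Theta=\frac{\kappa^2}{2}\sech^2\alpha .\label{bubble}
\end{equation}
They have the shape of magnon droplets in an easy-axis magnet~\cite{Kosevich}. The size of a bubble is $w=\int(1-u)dx=2\alpha/\kappa$, and its central $\psi_0$ density is $\tanh^2\alpha$. We call it a domain when $\alpha>1$.

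We now take bubbles that are narrow compared with their spacing, which for $\alpha\lesssim1$ means $\alpha^2\gg x_0$. Their internal frequency, of order $\kappa^2\alpha/p$, then exceeds the rate $\kappa^2\sqrt{x_0}/p$ at which their sizes change, and they keep the shape~(\ref{bubble}). To leading order in width over spacing, they also keep their positions $s_j$ in the magnetization coordinate $s=\int F_z\,dx/\mu$.

Between bubbles $j$ and $j+1$ lies a slab with $u=1$ and length $\mu\ell_j/p$, where $\ell_j=s_{j+1}-s_j$. Let $V_j$ be its mean velocity. Integrating Eqs.~(\ref{hydro}) over the slab and across a bubble gives
\begin{align}
\mu\ell_j\frac{d(pV_j)}{dt}&=\Theta(w_{j+1})-\Theta(w_j),\nonumber\\
\dot w_j&=V_j-V_{j-1}+\tfrac12\dot x_0(\ell_{j-1}+\ell_j).\label{newton}
\end{align}
The ramp shrinks the slabs, which is the same as stretching the ring. A larger bubble pulls less, so it grows at the expense of its neighbors.

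These are the equations of an expanding ring that breaks at cohesive cracks, a problem going back to Mott~\cite{Mott}. There, Grady's energy balance gives a fragment size proportional to the strain rate to the power $-2/3$~\cite{Grady}, and cohesive models have been studied for periodic cracks and numerically~\cite{Cohesive}. The same balance of inertia and wall energy underlies $t^{2/3}$ coarsening~\cite{Inertial}. Our task is to show that identical bubbles, starting from a much smaller spacing, actually reach this scale and stop there.

We first treat $x_0\ll1$, and return to larger fields at the end. Counting time from $B_1$, we have $p\approx\mu$ and $x_0=\gamma t$, with $\gamma=\sqrt2/\mu\tauQ$. We measure $w$ in units of $2/\kappa$, and $s$ and $t$ in units of
\begin{equation}
\ell_*=\Big(\frac{\kappa}{\mu^2\gamma^2}\Big)^{1/3},\qquad t_*=\frac{2}{\kappa\gamma\ell_*}.\nonumber
\end{equation}
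The first of these is Eq.~(\ref{ell}). The condition $\mu^2\ll\gamma t_*\ll1$ defines the window
\begin{equation}
\mu^{-4}\ll c_2\bar n\,\tauQ/\hbar\ll\mu^{-7}.\label{window}
\end{equation}

At zero total momentum we may put $V_j=-(\dot h_{j+1}-\dot h_j)/\ell_j$. Equations~(\ref{newton}) then lose all their parameters:
\begin{align}
\ddot h_j&=g(w_j),\qquad g(w)=\tanh^2w,\label{chain}\\
w_j&=t\,\frac{\ell_{j-1}+\ell_j}{2}-\frac{h_{j+1}-h_j}{\ell_j}+\frac{h_j-h_{j-1}}{\ell_{j-1}}.\nonumber
\end{align}
We follow this chain up to a time $t_{\rm f}$ under three assumptions.

$(i)$ A bubble whose size reaches zero is lost. Its two slabs join and keep their total momentum. In Eq.~(\ref{chain}) this simply deletes the index $j$.

$(ii)$ At each integer time, every surviving $\dot h_j$ receives an independent kick, uniform in $[-\epsilon,\epsilon]$. The kicks conserve momentum and stand for the modes we have dropped. Without noise, a periodic array would never lose a bubble. We set $\lambda=\lceil\ln(1/\epsilon)\rceil$.

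$(iii)$ At some time $1\le t_0<\lambda^3$ the seeds are separate bubbles with a typical spacing $\ell_0\le1$. Precisely, every interval of length $\ell_0$ contains between one and $\lambda$ of them, $|h_j|\le\ell_0^2t_0$, and $|\dot h_j|\le\ell_0^2$. The noise is weak in the sense that $\epsilon\le\ell_0^2/t_{\rm f}$.

Our result is the following. \emph{Let $\lambda$ be sufficiently large and $L\ge\lambda^4$. For any seeds satisfying $(iii)$, with probability at least $1-\lambda e^{-\lambda}$, the number of bubbles with $w_j>1$ obeys $c\lambda^{-3}L\le N_{\rm d}\le C\lambda^5L$ at all times $\lambda^6\le t\le t_{\rm f}$.} This is Eq.~(\ref{main}). The KZM enters only through $\ell_0$, which drops out.

We explain this law in five steps. The first shows that the noise cannot let many unstable bubbles last. The second and third show that a dense chain always contains many of them. The fourth combines these facts into the upper bound, and the fifth gives the lower bound. Throughout, $T=\lambda^3$, $\Gamma=\sqrt T$, $\Delta=\lambda^2/2$, and $K(t)$ is the number of surviving bubbles.

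We begin with a geometric form of Eq.~(\ref{chain}), borrowed from the theory of sticky particles~\cite{Sticky}. Adding one function of time to all $h_j$ changes nothing. We use this freedom to make the kicks uniform in $[0,2\epsilon]$, and to arrange
\begin{equation}
\ell_0^2t_0\le h_j(t_0)\le3\ell_0^2t_0,\qquad 3\ell_0^2\le\dot h_j(t_0)\le5\ell_0^2.\nonumber
\end{equation}
Every $h_j$ is then convex in time. Extend the ring periodically and define
\begin{equation}
E(y,t)=\max_j\Big[h_j(t)-\frac t2(y-s_j)^2\Big].\label{envelope}
\end{equation}
The points $y$ at which bubble $j$ attains the maximum form an interval, its cell. Intersecting neighboring parabolas shows that the cell has length $a_j=w_j/t$. The cells are ordered like the $s_j$.

A lost bubble may be kept in Eq.~(\ref{envelope}), with $\ddot h_j=0$ and no kicks. It has a cell only if the point $(s_j,h_j-ts_j^2/2)$ lies above all chords joining such points on its two sides. The height needed for this is convex in time, while $h_j$ is now linear. The bubble therefore never returns, in agreement with $(i)$.

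Write $g(y,t)$ for $g(w_j)$ when $y$ lies in cell $j$. As a maximum of convex functions, $E$ satisfies $\partial_t^2E\ge g(y,t)$. Initially $E\ge7\ell_0^2t_0/8$ and $\partial_tE=\dot h_j-(h_j-E)/t_0>0$. The kicks add at most $2\ell_0^2$ to any $\dot h_j$. Hence
\begin{align}
E(y,t)&\ge\int_{t_0}^t(t-t')\,g(y,t')\,dt',\label{P1}\\
h_j(t)&\le7\ell_0^2t+\int_{t_0}^t(t-t')\,g(w_j)\,dt'.\label{P2}
\end{align}
The radius $r_j=\sqrt{2h_j/t}\ge\ell_0$ never decreases, because $t\dot h_j\ge h_j$. Since $E>0$, the cell of $j$ lies within $r_j(t)$ of $s_j$ at all times up to $t$.

The first step is a volume estimate, in the spirit of escape rates in hyperbolic dynamics~\cite{Bowen}. Call a surviving bubble \emph{active} if $g'(w_j)/\ell_j\ge T/4$, and let $K_{\rm a}(t)$ count the active bubbles. For an integer time $t_1\in[T,2T-2\Delta]$ we claim that
\begin{equation}
\int_{t_1}^{t_1+\Delta}K_{\rm a}\,dt\le\frac{12\lambda K(t_1)}{\Gamma}\label{escape}
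\end{equation}
with probability at least $1-e^{-\lambda}$.

Fix all kicks except the vector $\xi$ received at $t_1$ by the $K=K(t_1)$ survivors. Consider the vector $Z=\Gamma h+\dot h$ of these bubbles as a function of $\xi$. Take two values of $\xi$, and let $\delta h$ be the difference of the two solutions. At an index where $\delta h_i$ is largest, the cell in the first solution contains the cell in the second. The acceleration and any kick are then at least as large in the first solution. Thus $D=\max_i\delta h_i$ is convex in time, with $D(t_1)=0$.

Order the two solutions so that $\max_i\delta\xi_i>0$. Then $D$ is positive and increasing, and $\delta Z_i>0$ at the maximizing index. The map $\xi\mapsto Z$ is therefore one to one. It is also piecewise Lipschitz.

The matrix $J=\partial h/\partial\xi$ obeys $\ddot J=AJ$, with $J=0$ and $\dot J=1$ at $t_1$. For a surviving bubble, the row of $A$ has the entries $-g'(w_i)/\ell_{i-1}$ and $-g'(w_i)/\ell_i$ at its two neighbors, and it sums to zero. Lost bubbles have zero rows. The same convexity holds for this linear equation. Consequently, a positive maximum of $\delta h$ at $i$ implies $\delta Z_i\ge\Gamma\delta h_i$, and a negative minimum implies the reverse inequality.

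It follows that $\Gamma J+\dot J$ is invertible. Let $Q=\Gamma J(\Gamma J+\dot J)^{-1}$, which maps $\delta Z$ to $\Gamma\delta h$. Taking for $\delta Z$ a unit vector, and then the vector of ones, we find
\begin{equation}
0\le Q_{ji}\le Q_{ii},\qquad \sum_jQ_{ij}\le1.\nonumber
\end{equation}
Moreover,
\begin{align}
\frac{d}{dt}\ln\det(\Gamma J+\dot J)&=\Gamma\tr(1-Q)+\Gamma^{-1}\tr(AQ)\nonumber\\
&=\Gamma\sum_iq_i+\sum_{i\ne j}\frac{|A_{ij}|}{\Gamma}(Q_{ii}-Q_{ji}),\nonumber
\end{align}
where $q_i=1-Q_{ii}$. All terms are nonnegative. An active bubble $i$ with right neighbor $j$ contributes at least $\Gamma(1-q_i-q_j)/4$ to the last sum, because $Q_{ji}\le q_j$. Each $q_i$ is subtracted at most twice, and the first sum covers this. The derivative is thus at least $\Gamma K_{\rm a}/4$.

On the other hand, $0\le g\le1$, so $Z(t_1+\Delta)$ lies in a cube of side $T^3$. The vector $\xi$ is uniform in a cube of side $2\epsilon$. Since the map is one to one, the mean determinant is at most $(T^3/2\epsilon)^K\le e^{2\lambda K}$. By Markov's inequality, the determinant exceeds $e^{3\lambda K}$ with probability at most $e^{-\lambda K}$. This proves Eq.~(\ref{escape}).

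Because $g'(0)=0$, a nearly closed bubble is not active, and such bubbles could in principle dominate the count. The second step limits their crowding. We claim that at any $t\le2T$, and for any $r$, an interval of length $40r$ contains at most $CT^{3/2}$ bubbles with $r\le r_j<2r$. Call their set $S$.

For $r\le6\ell_0$ the claim follows from $(iii)$. Otherwise $h_j\ge tr^2/2$ and Eq.~(\ref{P2}) give
\begin{equation}
\frac{|S|\,tr^2}{4}\le\int_{t_0}^t(t-t')\sum_{j\in S}g(w_j)\,dt'.\label{crowd}
\end{equation}
At all earlier times the cells of $S$ lie in one interval $I$ of length $44r$. Therefore
\begin{equation}
\int_{t_0}^t(t-t')\sum_{j\in S}w_j\,dt'\le Ct^3r.\nonumber
\end{equation}

Let $E_S$ be the maximum~(\ref{envelope}) taken over $S$ alone. It is convex in time, and $\partial_t^2E_S\ge g(y,t')$ whenever $y$ lies in a cell of $S$. At time $t$ it is at most $2tr^2$. On $I$, its initial value and slope are at least $-t_0|I|^2/2$ and $-|I|^2/2$. Integrating twice in time and then over $I$, and using $w_j\le ta_j$, we get
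\begin{equation}
\int_{t_0}^t(t-t')\sum_{j\in S}w_j\,g(w_j)\,dt'\le Ct^2r^3.\nonumber
\end{equation}
Now $g\le w^2$ implies $g\le\sqrt w\sqrt{wg}$. By the Cauchy-Schwarz inequality, the right side of Eq.~(\ref{crowd}) is at most $Ct^{5/2}r^2$. The claim follows.

The third step finds the active bubbles. Put $t_2=t_1+2\Delta$, and take a block of ${\cal N}=\lceil C_1\lambda T^{3/2}\rceil$ consecutive bubbles that survive at $t_2$. Call the block \emph{short} if it spans at most $\Delta/5\Gamma$. We claim that a short block contributes at least $\Gamma\Delta^2/20$ to the integral in Eq.~(\ref{escape}).

The radii at $t_2$ lie between $\ell_0\ge e^{-\lambda/2}$ and $\sqrt{14+2T}$, so they fall into at most $C\lambda$ classes $[r,2r)$. For a large enough constant $C_1$, the second step shows that some class in the block does not fit into an interval of length $40r$. The block thus contains bubbles $j<k$ at a distance $d=s_k-s_j$ with $r_j,r_k<d/20$. Up to time $t_2$, the interval $I'=[s_j+d/20,\,s_k-d/20]$ is covered by the cells of bubbles between $j$ and $k$.

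At $t_2$, choose a point in each of the cells $j$ and $k$. These points are at most $1.1d$ apart, and $E\le t_2d^2/800$ at both. Since $E+t_2y^2/2$ is convex in $y$, on $I'$ we have
\begin{equation}
E(y,t_2)\le t_2\Big[\frac{d^2}{800}+\frac{(1.1d)^2}{8}\Big]\le Td^2.\nonumber
\end{equation}

By Eq.~(\ref{P1}), the mean of $g$ over the rectangle $I'\times[t_1,t_1+\Delta]$ is at most $Td^2/\Delta^2$. So $g\le10Td^2/\Delta^2\le0.4$ on at least nine tenths of the rectangle, an area of $0.81d\Delta$. There $w<1$. As $\tanh w\ge w\tanh1$ for $w\le1$, we also have $w\le5\Gamma d/\Delta$, and the cells have lengths $a_i\le5d/\Gamma\Delta$.

The cells with $a_i<\ell_i/2$ cover at most $d/2$ at each time. Removing them leaves an area of at least $0.31d\Delta$. The remaining cells are active, because $g'(w)\ge0.6w$ for $w\le1$ gives $g'(w_i)/\ell_i\ge0.6\,ta_i/\ell_i\ge0.3T$. Dividing the area by the largest cell length yields at least $\Gamma\Delta^2/20$, as claimed.

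The fourth step is a count. Suppose that
\begin{equation}
K(t_2)\ge20{\cal N}\Gamma L/\Delta\quad\text{and}\quad K(t_2)\ge K(t_1)/2.\label{dense}
\end{equation}
Divide the survivors at $t_2$ into disjoint blocks. At most $5\Gamma L/\Delta$ blocks fail to be short. So at least $K(t_2)/2{\cal N}\ge K(t_1)/4{\cal N}$ are short. The third step and Eq.~(\ref{escape}) then require $T\Delta^2\le960\lambda{\cal N}$, that is, $\lambda^7\le C\lambda^{13/2}$. This is false for large $\lambda$.

The first threshold in Eq.~(\ref{dense}) is of order $\lambda^5L$. Above it, the number of bubbles must therefore halve in a time $2\Delta$. The period $[T,2T]$ consists of $\lambda$ such intervals, and Eq.~(\ref{escape}) holds in all of them with probability at least $1-\lambda e^{-\lambda}$. Initially $K\le2\lambda Le^{\lambda/2}$, and $\lambda$ halvings would bring this below $L$. So the threshold is reached, and
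\begin{equation}
N_{\rm d}\le K(t)\le C\lambda^5L\qquad\text{for }t\ge2T.\label{upper}
\end{equation}

The fifth step shows that later collisions of the slabs do not remove too many bubbles. Let brackets denote the average over $y$. Since $w\sech^2w<1/2$,
\begin{equation}
\frac{d^2\langle E\rangle}{dt^2}\ge1-\frac{1}{Lt}\sum_jw_j\sech^2w_j\ge1-\frac{K(t)}{2Lt}.\nonumber
\end{equation}
For $t<2T$ we use only that $E$ is positive and increasing. For later times we use Eq.~(\ref{upper}) and $\ln t_{\rm f}\le\lambda$. Two integrations give $\langle E\rangle\ge t^2/2-C\lambda^6t$.

Equation~(\ref{P2}) gives $h_j\le t^2/2+7t$. Comparison with Eq.~(\ref{envelope}) shows that $\langle(y-s_j)^2\rangle\le C\lambda^6$, where $j$ is the owner of $y$. A cell contributes at least $a_j^3/12$ to the corresponding integral, so $\sum_ja_j^3\le C\lambda^6L$. For $t\ge\lambda^6$, the cells with $w_j\le1$ cover at most $K/t\le L/2$. H\"older's inequality, applied to the other cells, gives
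\begin{equation}
L/2\le N_{\rm d}^{2/3}\,(C\lambda^6L)^{1/3}.\nonumber
\end{equation}
Hence $N_{\rm d}\ge c\lambda^{-3}L$, which completes the proof.

The same bounds hold when the ramp continues to any fixed value of $b=B/B_1$. Use $\int dt/b$ as the scaled time in Eqs.~(\ref{newton}), so that $b=e^{\eta t}$ with $\eta=\gamma t_*$. Then $g$ becomes $b^5\tanh^2(b^2w)$, and the explicit factor $t$ in Eqs.~(\ref{chain}) and (\ref{envelope}) becomes $X=(1-e^{-\eta t})/\eta$. As $X$ is concave, all the convexity statements remain true. Inside the window~(\ref{window}) we have $\eta T\to0$, so the first four steps change only by factors $1+o(1)$. In the fifth, the double integral of $b^5$ replaces $t^2/2$ on both sides and cancels, while $t/b\le X\le t$.

For a periodic array the prefactor can be computed. With spacing $\ell$ we have $w=t\ell$, and the fastest perturbation alternates from bubble to bubble:
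\begin{equation}
\delta\ddot w=\frac{8}{\ell}\tanh w\,\sech^2w\;\delta w.\nonumber
\end{equation}
For $\ell\ll1$, the WKB amplification over the whole ramp is $e^G$, with
\begin{equation}
G=\frac{2\sqrt2}{\ell^{3/2}}\int_0^\infty\!\sqrt{\tanh w}\,\sech w\,dw=\frac{\sqrt2\,{\rm B}(\frac34,\frac12)}{\ell^{3/2}},\nonumber
\end{equation}
where ${\rm B}$ is the beta function. The array survives while $G<\lambda$. In the original units, and to leading order in $\lambda$, the largest surviving array has
\begin{equation}
N_{\rm d}^{\max}=\Big[\frac{\lambda}{\sqrt2\,{\rm B}(\frac34,\frac12)}\Big]^{2/3}\frac{L}{\ell_*}\approx0.443\,\lambda^{2/3}\frac{L}{\ell_*}.\label{periodic}
\end{equation}
Some power of $\lambda$ is therefore needed in the upper bound of Eq.~(\ref{main}), although we do not expect our powers to be optimal.

These results confirm the exponent of Ref.~\cite{Double} but change its interpretation. The estimate made there is $N_{\rm d}/L\sim\kappa\gamma\hat t$, with the KZM time $\hat t\sim(\tauQ/\mu)^{1/3}$. It scales as $\mu^{2/3}\tauQ^{-2/3}$, and its exponent is $1/(1+z\nu)$. We find that the selection is governed by the inertial time $t_*\sim\mu^{-4/3}\hat t$, which is parametrically longer, and that $N_{\rm d}/L\sim\mu^{-2/3}\tauQ^{-2/3}$. The two exponents agree only because $z\nu=1/2$. At a fixed ramp rate the two predictions depend on the magnetization in opposite ways, so they can be told apart in a simulation or an experiment.

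Some limits of the argument should be kept in view. We have not proved that solutions of the Gross-Pitaevskii equations converge to the chain. Assumptions $(i)$--$(iii)$ are not derived from those equations. In particular, we neglect the waves emitted by a closing bubble and the early stage in which the seeds overlap. The window~(\ref{window}) is narrow at the value $\mu=1/2$ used in Ref.~\cite{Double}, and we make no quantitative comparison with those data. For slower quenches the slabs are no longer rigid, and Eq.~(\ref{main}) is not claimed.

In conclusion, we obtained an equation of motion for the post-selection of spin domains in a weakly magnetized antiferromagnetic condensate, and proved matching bounds, up to logarithms, on the number of domains it leaves. Conservation of magnetization turns the ramp into a stretching of the ring, and inertia decides how many bubbles survive. The first scaling law measures the critical exponents. The second measures the wall tension and the inertia of the spin current, and is independent of the first.

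\end{document}
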